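\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ESO}{\Sigma^1_{1,\delta}}
\newcommand{\LSs}{\mathrm{LS}_1}
\newcommand{\LSt}{\mathrm{LS}_\omega}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Lindstr\"om theorems for logics without negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of Shelah and V\"a\"an\"anen whether existential second-order logic has an extension that is maximal among the countably compact positive logics with the L\"owenheim--Skolem property. If this property is required for countable theories, there is none: every such logic has two incompatible extensions, both proper on countable structures. If it is required only for sentences, there is one, up to any prescribed bound on the size of structures. For full compactness and Skolem's form of the property, one logic is even strongest on countable structures. We also characterize existential second-order logic with countable conjunctions by a strengthening of Skolem's form.

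\bigskip

\emph{Math subject classification:} Primary 03C95; Secondary 03C80, 03C85.
\end{abstract}

\maketitle

\section{Introduction}

Abstract model theory began with Lindstr\"om's discovery \cite{lin} that first-order logic is determined by two of its oldest theorems. A logic which extends it, and satisfies both the Compactness Theorem and the downward L\"owenheim--Skolem Theorem, can express nothing new. This result, like most of its variants (see \cite{flum}), assumes that the logics being compared are closed under Boolean negation. The assumption cannot be omitted. Existential second-order logic $\Sigma^1_1$, whose sentences have the expressive power of those of dependence logic \cite{vaa}, satisfies both theorems. So does its variant $\ESO$, in which countably many second-order quantifiers precede a countable conjunction.

What becomes of Lindstr\"om's theorem without negation was asked by Garc\'ia-Matos and V\"a\"an\"anen \cite{mm} and studied by Shelah and V\"a\"an\"anen \cite{sv}. The latter use the name \emph{positive logic} for an extension of first-order logic that is closed under $\wedge$, $\vee$, $\exists$ and $\forall$. They proved that $\Sigma^1_1$ is not maximal among the countably compact positive logics with the L\"owenheim--Skolem property, and that there is no strongest logic of this kind. This leaves room for several incomparable maximal logics. Whether there is a maximal one is Question~2 of \cite{sv}. They also ask whether $\Sigma^1_1$ or $\ESO$ is characterized by some other model-theoretic conditions. As far as we know, both questions have remained open. The recent maximality theorems of \cite{ho}, and those surveyed in \cite{otto}, concern modal, guarded and finite-variable languages.

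A Lindstr\"om theorem for a logic without Boolean negation was proved by Olkhovikov, Badia and Zoghifard \cite{obz}, who characterized intuitionistic first-order logic. The central step of their proof names types by fresh symbols. The axioms for these symbols are first-order, and any finitely many of them hold in an expansion of the given model. Compactness then realizes the types, whatever the sentences of the abstract logic may say. They iterate this step along a chain to reach saturated models, and compare those by a back-and-forth argument. We apply the same idea to positive logics. Our fresh symbols carry parameters, so that no chain is needed. With only countably many symbols we cannot realize all types, but we can force all definable codings of reals in a model to code the same countable set of reals. The sets that arise in this way generate a filter, and this filter governs the extensions of the logic.

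The answer to the question on maximal logics depends on the form of the L\"owenheim--Skolem property. If it is required for countable theories, the filter is countably complete. It is then not an ultrafilter, and no logic is maximal (Theorem~\ref{T:none}). If it is required only for sentences, maximal logics exist, subject to an unavoidable bound on cardinalities (Theorem~\ref{T:exists}). With full compactness and Skolem's form of the property, one logic is strongest on countable structures (Theorem~\ref{T:strongest}). Finally, Theorem~\ref{T:eso} answers the second question for $\ESO$.

Several other ingredients are borrowed. The use of sentences that speak about the reals realized in a structure comes from \cite{sv}, and our sets of coded reals are a weak form of Scott's standard systems \cite{scott}. Realizing a type with parameters by a fresh symbol is familiar from the theory of resplendent models \cite{bs}. Lemma~\ref{L:ulam} is Ulam's argument \cite{ulam}, and Lemma~\ref{L:kueker} comes from Kueker's theory of countable approximations \cite{kueker}.

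The plan of the paper is as follows. Section~\ref{S:prel} collects the first-order material on types and codes. Section~\ref{S:abstract} introduces abstract positive logics and the properties that we compare. Section~\ref{S:main} formulates and proves the four theorems, and Section~\ref{S:conclusion} lists some remaining problems.

\section{First-order structures and their types}\label{S:prel}

\subsection{Preliminaries}

We work in ZFC. Signatures may contain relation symbols, function symbols and constants. Structures are one-sorted and non-empty, and finite sets count as countable. We write $M\res\tau$ for a reduct and $\Th(M)$ for the first-order theory of $M$. A \emph{variant} of $M$ is a structure obtained from $M$ by interpreting, or reinterpreting, finitely many constants.

Let $\kappa$ be an uncountable strong limit cardinal. We call a structure \emph{$\kappa$-special} iff it is either finite or a special model of cardinality $\kappa$. We need only the following facts about this notion \cite[Section 5.1]{ck}:
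\begin{itemize}
\item[(S1)] Every consistent first-order theory in a signature of size less than $\kappa$ has a $\kappa$-special model.
\item[(S2)] Elementarily equivalent $\kappa$-special structures are isomorphic.
\item[(S3)] A $\kappa$-special structure is $\omega$-saturated. Its reducts and its expansions by finitely many constants are $\kappa$-special.
\end{itemize}

Let $\tau$ be countable, let $M$ be a $\tau$-structure, and let $K$ be a class of $\tau$-structures closed under isomorphisms. We say that \emph{almost all} countable substructures of $M$ belong to $K$ iff $M$ has an expansion by countably many functions and constants, all of whose countable substructures have their $\tau$-reducts in $K$. This notion is preserved by countable intersections of classes. Almost all countable substructures of $M$ are elementary. If $M$ is countable, then almost all its countable substructures belong to $K$ iff $M\in K$, because we can name every element.

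\begin{lemma}\label{L:kueker}
Let $M$ and $N$ be elementarily equivalent $\omega$-saturated structures in a countable signature. If almost all countable substructures of $N$ belong to $K$, then so do almost all countable substructures of $M$.
\end{lemma}

\begin{proof}
Assume that the universes are disjoint. Equip $M\cup N$ with the following operations, extended arbitrarily to the tuples on which they are not prescribed:
\begin{itemize}
\item a constant in $M$, a constant in $N$, and the functions and constants of both structures;
\item the operations on $N$ given by the hypothesis;
\item for each length of tuples, an operation that sends $(\bar a,\bar b,a)$, where $(M,\bar a)\equiv(N,\bar b)$ and $a\in M$, to some $b\in N$ with $(M,\bar a,a)\equiv(N,\bar b,b)$, and a similar operation in the other direction.
\end{itemize}
The last operations exist by $\omega$-saturation. If $Z\subseteq M\cup N$ is countable and closed, then $Z\cap N\in K$. Also $Z\cap M\cong Z\cap N$ by back-and-forth, so $Z\cap M\in K$.

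For every term $t(\bar x)$ of this algebra, consider the operation on $M$ whose value at $\bar a$ is $t(\bar a)$ if this lies in $M$, and the chosen constant of $M$ otherwise. If a countable $Y\subseteq M$ is closed under these operations and $Z$ is its closure in $M\cup N$, then $Z\cap M=Y$. Hence $Y\in K$.
\end{proof}

\subsection{Patterns}

A \emph{pattern} in $\tau$ is a sequence $p=(\alpha_n(\bar x,y))_{n<\omega}$ of first-order $\tau$-formulas with a common finite list of variables. A structure $M$ \emph{realizes} $p$ iff, for every tuple $\bar a$, the set $\{\alpha_n(\bar a,y)\mid n<\omega\}$ is satisfied in $M$ whenever each of its finite subsets is. For countable $\tau$ there are at most $2^{\aleph_0}$ patterns, and a structure that realizes all of them is $\omega$-saturated.

Given a set $\Pi$ of patterns, choose a fresh function symbol $f_p$ for each $p\in\Pi$. Let $\Upsilon(\Pi)$ consist of the sentences
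\[
\forall\bar x\Bigl(\exists y\bigwedge_{i\le n}\alpha_i(\bar x,y)\to\bigwedge_{i\le n}\alpha_i(\bar x,f_p(\bar x))\Bigr),\qquad p=(\alpha_i)_{i<\omega}\in\Pi,\ n<\omega.
\]

\begin{lemma}\label{L:patterns}
Every model of $\Upsilon(\Pi)$ realizes all patterns in $\Pi$. Every $\tau$-structure can be expanded to a model of any given finite subset of $\Upsilon(\Pi)$.
\end{lemma}

\begin{proof}
For the first statement, the required element is $f_p(\bar a)$. For the second, let $k$ bound the numbers $n$ in the finite subset. Let $f_p(\bar a)$ be an element satisfying as long an initial segment of $\alpha_0(\bar a,y),\ldots,\alpha_k(\bar a,y)$ as possible.
\end{proof}

\subsection{Codes}

Let $\rho$ consist of two binary relation symbols, $<$ and $E$, and let $F(y)$ say that $y$ is in the field of $<$. Let $\gamma$ be the first-order $\rho$-sentence stating that:
\begin{itemize}
\item $<$ is a strict linear order of $F$ with a least element, in which every element has an immediate successor;
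\item there is a $b\in F$ such that $jEb$ holds for no $j\in F$;
\item for all $i,b\in F$ there is a $b'\in F$ such that, for all $j\in F$, we have $jEb'$ iff $jEb$ or $j=i$.
\end{itemize}
A \emph{code} is a model of $\gamma$. Every code is infinite. Every infinite set carries a code, since we can use a copy of $\omega$ with $E$ given by binary expansions.

Let $\beta_n(y)$ be the first-order formula saying that the $n$-th element of the order is $E$-related to $y$. For a code $C$ we set
\[
S(C):=\bigl\{\{n<\omega\mid C\models\beta_n(b)\}\ \big|\ b\in F^C\bigr\}\subseteq\Pw.
\]
By the last two clauses of $\gamma$, the set $S(C)$ contains all finite subsets of $\omega$.

For $X\subseteq\Pw$, a structure $M$ is \emph{$X$-uniform} iff $S(C)=X$ for every code $C$ on the universe of $M$ whose two relations are first-order definable in $M$ with parameters. Reducts and variants of an $X$-uniform structure are $X$-uniform.

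\begin{lemma}\label{L:uniform}
\begin{enumerate}
\item For every countable $\tau$ there is a countable set $\Pi_\tau$ of patterns such that every countable $\tau$-structure realizing $\Pi_\tau$ is $X$-uniform for some countable $X$.
\item A structure that realizes all patterns in its signature is $\Pw$-uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a pair of $\tau$-formulas with parameter variables $\bar z$, intended to define $<$ and $E$. Write $F^s(y,\bar z)$ and $\beta^s_n(y,\bar z)$ for the corresponding translations of $F$ and $\beta_n$.

(Part 1). For any two such pairs $s$ and $s'$, put into $\Pi_\tau$ the pattern with parameter variables $(\bar z,\bar z',x)$ whose $n$-th formula is
\[
F^{s'}(y,\bar z')\wedge\bigl(\beta^s_n(x,\bar z)\leftrightarrow\beta^{s'}_n(y,\bar z')\bigr).
\]
Suppose that $s$ and $s'$ define codes $C$ and $C'$ at some parameters, and let $x\in F^C$. Any finitely many of these formulas have a common solution, since $S(C')$ contains all finite sets. Hence all of them do, and $S(C)\subseteq S(C')$. Thus all definable codes yield the same set, which is countable. If no code is definable, take $X=\emptyset$.

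(Part 2). Argue in the same way, for each $s$ and each $r\subseteq\omega$, with the pattern whose $n$-th formula is $F^s\wedge\beta_n^s$ if $n\in r$, and $F^s\wedge\neg\beta^s_n$ otherwise.
\end{proof}

\section{Abstract positive logics and their properties}\label{S:abstract}

\subsection{Abstract positive logics}

We identify a \emph{sentence} $\varphi$ with a countable signature $\tau_\varphi$ together with a class of $\tau_\varphi$-structures closed under isomorphisms. For a structure $M$ whose signature includes $\tau_\varphi$, we write $M\models\varphi$ iff $M\res\tau_\varphi$ is in this class. For a set $\Gamma$ of sentences, $\tau_\Gamma$ is the union of their signatures. A first-order sentence may be taken in any countable signature containing its symbols.

The sentences $\varphi\wedge\psi$ and $\varphi\vee\psi$ have the signature $\tau_\varphi\cup\tau_\psi$ and their usual meaning. For a constant $c$, the sentence $\exists c\,\varphi$ (resp.\ $\forall c\,\varphi$) has the signature $\tau_\varphi\setminus\{c\}$. It holds in $M$ iff $\varphi$ holds under some (resp.\ every) interpretation of $c$ in $M$. We call these four the \emph{positive operations}. A \emph{renaming} of $\varphi$ is its image under a bijection of signatures that respects the kinds and arities of symbols.

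\begin{definition}
A \emph{positive logic} is a collection of sentences that contains the first-order sentences and is closed under renamings and the positive operations.
\end{definition}

Two sentences \emph{agree} on a class of structures iff each structure in the class that interprets both signatures satisfies both sentences or neither. A logic $\cL$ is \emph{contained in $\cL'$ on} that class iff every sentence of $\cL$ agrees there with a sentence of $\cL'$. Adding equivalent sentences to a logic does not change its expressive power, so we treat extension of logics as inclusion.

For a collection $\cA$ of sentences, $\cL[\cA]$ is the least positive logic containing $\cL$ and $\cA$. Each of its sentences is built by finitely many positive operations from sentences of $\cL$ and renamings of members of $\cA$. The following lemma is immediate by induction on this construction.

\begin{lemma}\label{L:mono}
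Let $\theta$ be built from $\varphi_1,\ldots,\varphi_k$ by positive operations, and let $\theta'$ be built in the same way from $\varphi'_1,\ldots,\varphi'_k$, where $\tau_{\varphi'_i}=\tau_{\varphi_i}$. Suppose that, for each $i$, every variant of $M$ satisfying $\varphi_i$ satisfies $\varphi'_i$. If $M\models\theta$, then $M\models\theta'$.
\end{lemma}

\begin{example}
The sentences of $\ESO$ in a countable signature $\tau$ are the classes of $\tau$-reducts of the models of $T$, where $T$ is a first-order theory in a countable signature including $\tau$. Those for which $T$ is finite form $\Sigma^1_1$. We call the symbols outside $\tau$ \emph{hidden}.

The collection $\ESO$ is a positive logic. After renaming the hidden symbols apart, use $T_1\cup T_2$ for a conjunction and $\{\alpha\vee\beta\mid\alpha\in T_1,\ \beta\in T_2\}$ for a disjunction. For $\exists c$, hide $c$. For $\forall c$, replace $c$ by a universally quantified variable, and give this variable to every hidden symbol as an extra argument.
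\end{example}

\subsection{Properties of positive logics}

\begin{definition}
Let $\cL$ be a positive logic.
\begin{itemize}
\item For infinite $\kappa$, $\cL$ is \textbf{$\kappa$-compact} iff every finitely satisfiable set of at most $\kappa$ of its sentences has a model. It is \textbf{countably compact} iff it is $\aleph_0$-compact, and \textbf{fully compact} iff it is $\kappa$-compact for all $\kappa$.
\item $\cL$ has $\LSs$ iff each of its satisfiable sentences has a countable model.
\item $\cL$ has $\LSt$ iff each satisfiable countable set of its sentences has a countable model.
\item A sentence $\varphi$ has the \textbf{Skolem property (SP)} iff, for every $\tau_\varphi$-structure $M\models\varphi$, almost all countable substructures of $M$ satisfy $\varphi$.
\item A sentence $\varphi$ has the \textbf{persistent Skolem property (PSP)} iff every $\tau_\varphi$-structure $M\models\varphi$ has an expansion $M^*$ by countably many functions and constants such that every substructure of every ultrapower of $M^*$ satisfies $\varphi$.
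\end{itemize}
A logic has SP (resp.\ PSP) iff all of its sentences do.
\end{definition}

Clearly PSP implies SP, SP implies $\LSt$, and $\LSt$ implies $\LSs$.

\begin{lemma}\label{L:sp}
Renamings and the positive operations preserve SP.
\end{lemma}

\begin{proof}
Renamings, $\wedge$ and $\vee$ are clear. For $\exists c\,\varphi$, choose a witness $a$, and add it as a constant to the operations given for $(M,a)\models\varphi$.

Let $M\models\forall c\,\varphi$. For each $a\in M$, list the operations given for $(M,a)\models\varphi$ as $f_{a,k,i}$, where $k$ is the arity and $i<\omega$; pad the lists with constant operations of value $a$ if necessary. Put $g_{k,i}(a,\bar x):=f_{a,k,i}(\bar x)$. A countable substructure $N$ closed under all $g_{k,i}$ is closed under all $f_{a,k,i}$ with $a\in N$. Hence $(N,a)\models\varphi$ for every $a\in N$.
\end{proof}

The next proposition is our form of the type-realization step of \cite{obz}.

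\begin{proposition}\label{P:realize}
Let $\cL$ be a $\kappa$-compact positive logic, let $\Gamma\subseteq\cL$ be finitely satisfiable, and let $\Pi$ be a set of patterns in $\tau_\Gamma$, with $|\Gamma|,|\Pi|\le\kappa$. Then $\Gamma$ has a model realizing $\Pi$. If $\Gamma$ and $\Pi$ are countable and $\cL$ has $\LSt$, this model can be chosen countable.
\end{proposition}

\begin{proof}
The symbols $f_p$ lie outside $\tau_\Gamma$. So by Lemma~\ref{L:patterns}, every finite subset of $\Gamma\cup\Upsilon(\Pi)$ holds in an expansion of a model of a finite subset of $\Gamma$. Apply compactness, and in the second case also $\LSt$, to $\Gamma\cup\Upsilon(\Pi)$.
\end{proof}

Theorem~\ref{T:eso} will use one further closure condition. For a signature $\tau$, let $\tau^f$ consist of a unary relation symbol $P$, a binary relation symbol $D$, and a copy of each symbol of $\tau$ with an extra first argument. Let $B$ be a $\tau^f$-structure and let $b\in P^B$. The \emph{fibre} $B_b$ is the $\tau$-structure on $\{a\mid D^B(b,a)\}$ obtained by fixing $b$ as the first argument of every symbol. It is defined iff this set is non-empty and closed under the resulting functions and constants.

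For a sentence $\varphi$, let $\varphi^f$ be the $\tau_\varphi^f$-sentence saying that all fibres are defined and satisfy $\varphi$. A logic \emph{admits families} iff it contains $\varphi^f$ whenever it contains $\varphi$. This is a mild condition, since $\varphi^f$ arises from $\varphi$ by substitution, relativization and one universal quantifier.

\subsection{Safe sentences}

Let $\Cn(\varphi)$ be the set of first-order $\tau_\varphi$-sentences true in all models of $\varphi$. Note that $M\models\Cn(\varphi)$ iff $\{\varphi\}\cup\Th(M\res\tau_\varphi)$ is finitely satisfiable. For an uncountable strong limit cardinal $\kappa$, we call $\varphi$ \emph{$\kappa$-safe} iff it holds in every $\kappa$-special $\tau_\varphi$-structure satisfying $\Cn(\varphi)$.

\begin{lemma}\label{L:safe}
\begin{enumerate}
\item Every sentence of $\ESO$ is $\kappa$-safe.
\item Renamings and the positive operations preserve $\kappa$-safety.
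\item Every finitely satisfiable set of fewer than $\kappa$ sentences, all $\kappa$-safe, has a model.
\end{enumerate}
\end{lemma}

\begin{proof}
(Part 1). Let $\varphi$ be given by a theory $T$, and let $M\models\Cn(\varphi)$ be $\kappa$-special. Then $\Th(M)\cup T$ is consistent, so it has a $\kappa$-special model by (S1). By (S2) and (S3), the $\tau_\varphi$-reduct of this model is isomorphic to $M$.

(Part 2). Renamings are clear. Let $\varphi$ and $\psi$ be $\kappa$-safe and let $M$ be $\kappa$-special. We use (S3) throughout.

If $M\models\Cn(\varphi\wedge\psi)$, then $M$ satisfies both $\Cn(\varphi)$ and $\Cn(\psi)$, hence both $\varphi$ and $\psi$.

If $M\models\Cn(\varphi\vee\psi)$, then $M$ satisfies $\alpha\vee\beta$ for all $\alpha\in\Cn(\varphi)$ and $\beta\in\Cn(\psi)$. So it satisfies one of these two sets, hence one of $\varphi$ and $\psi$.

If $M\models\Cn(\exists c\,\varphi)$, then $M\models\exists c\,\alpha$ for all $\alpha\in\Cn(\varphi)$. This set is closed under conjunction. By $\omega$-saturation, $(M,a)\models\Cn(\varphi)$ for some $a$, whence $(M,a)\models\varphi$.

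If $M\models\Cn(\forall c\,\varphi)$, then for every $a$ we have $(M,a)\models\Cn(\varphi)$, whence $(M,a)\models\varphi$.

(Part 3). If $\Gamma$ is such a set, then $\bigcup_{\varphi\in\Gamma}\Cn(\varphi)$ is a consistent first-order theory in a signature of size less than $\kappa$. A $\kappa$-special model of it satisfies $\Gamma$.
\end{proof}

\section{The main results}\label{S:main}

\subsection{The main results formulated}

We first record that $\ESO$ has all the properties under discussion.

\begin{lemma}\label{L:eso}
The logic $\ESO$ is fully compact, has PSP, and admits families.
\end{lemma}

\begin{proof}
Full compactness follows from Lemma~\ref{L:safe}. Let $\varphi$ be given by $T$, and let $M'\models T$ expand $M$. Expand $M$ by the functions and constants of $M'$ and by Skolem functions for $M'$. A substructure of an ultrapower of this expansion is the universe of an elementary substructure of the corresponding ultrapower of $M'$. So it satisfies $\varphi$. Finally, $\varphi^f$ is given by the first-order theory saying that all fibres are defined and satisfy $T$, where the hidden symbols also receive an extra argument.
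\end{proof}

\begin{remark}\label{R:bound}
Maximality has to be understood with some care. Let $\cL$ be countably compact, with $\LSs$ or $\LSt$, and with only a set of sentences in each signature. Then there is an uncountable $\lambda$ such that every satisfiable countable subset of $\cL$ has a model of size less than $\lambda$. For some $\kappa\ge\lambda$, the sentence ``the universe does not have size $\kappa$'' is not expressible in $\cL$. It is true in all structures of size less than $\lambda$, so by Lemma~\ref{L:mono} it can be added to $\cL$ without losing either property.

A negative answer should therefore produce extensions that are proper on small structures. A positive answer must either bound the structures on which logics are compared, or allow arbitrary collections of classes as logics.
\end{remark}

\begin{theorem}\label{T:none}
Let $\cL$ be a countably compact positive logic with $\LSt$. Then there are countably compact positive logics $\cL_1,\cL_2\supseteq\cL$ with $\LSt$ such that:
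\begin{enumerate}
\item neither of them is contained in $\cL$ on countable structures;
\item no countably compact positive logic with $\LSt$ extends both.
\end{enumerate}
If $\cL$ is fully compact, they can be chosen fully compact. If $\cL$ has SP, then (by a different choice) they can be chosen to have SP.
\end{theorem}

\begin{theorem}\label{T:exists}
For every cardinal $\lambda>\beth_\omega$ there is a countably compact positive logic $\cL\supseteq\ESO$ with $\LSs$ such that every countably compact extension of $\cL$ with $\LSs$ is contained in $\cL$ on structures of cardinality less than $\lambda$.
\end{theorem}

\begin{theorem}\label{T:strongest}
There is a fully compact positive logic $\cL^*\supseteq\ESO$ with SP such that every $2^{\aleph_0}$-compact positive logic with SP is contained in $\cL^*$ on countable structures.
\end{theorem}

\begin{theorem}\label{T:eso}
Every positive logic that admits families and has PSP is contained in $\ESO$. Thus $\ESO$ is the strongest logic with these two properties.
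\end{theorem}

\subsection{Theorem \ref{T:none} proven}

Let $\fX$ be the set of countable subsets of $\Pw$. Fix a countably compact positive logic $\cL$ with $\LSt$. Call $\Gamma\subseteq\cL$ \emph{admissible} iff it is countable and has an infinite model. For such a $\Gamma$ we set
\[
\Sp(\Gamma):=\{X\in\fX\mid\text{some countably infinite $X$-uniform $\tau_\Gamma$-structure satisfies }\Gamma\}.
\]
Let $\fF_\cL$ consist of the subsets of $\fX$ that include $\Sp(\Gamma)$ for some admissible $\Gamma\subseteq\cL$.

\begin{proposition}\label{P:filter}
$\fF_\cL$ is a proper filter closed under countable intersections. For every $r\subseteq\omega$, it contains $\{X\in\fX\mid r\in X\}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be admissible. Add to it the first-order sentences saying that the universe is infinite, and apply Proposition~\ref{P:realize} with $\Pi=\Pi_{\tau_\Gamma}$. By Lemma~\ref{L:uniform}.1, we get $\Sp(\Gamma)\ne\emptyset$.

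Let $\Gamma_n$ be admissible for $n<\omega$. Renaming does not affect $\Sp(\Gamma_n)$, so we may assume that their signatures are pairwise disjoint. By the previous paragraph, each $\Gamma_n$ has a model with universe $\omega$. Together these models form a model of $\Gamma:=\bigcup_n\Gamma_n$, so $\Gamma$ is admissible. Since uniformity passes to reducts, $\Sp(\Gamma)\subseteq\bigcap_n\Sp(\Gamma_n)$.

Finally, consider the first-order theory
\[
\{\gamma,F(c)\}\cup\{\beta_n(c)\mid n\in r\}\cup\{\neg\beta_n(c)\mid n\notin r\}.
\]
It is finitely satisfiable, hence admissible. If it has an $X$-uniform model, then $r\in X$.
\end{proof}

Call $A\subseteq\fX$ \emph{$\cL$-stationary} iff it meets every member of $\fF_\cL$. By Proposition~\ref{P:filter}, $\fX$ is $\cL$-stationary, and a countable union of non-stationary sets is non-stationary. A singleton $\{X\}$ is non-stationary, since some $r\subseteq\omega$ lies outside $X$. Note also that an $\cL$-stationary set $A$ meets $\Sp(\{\gamma\})$, so there is a countable code $C$ with $S(C)\in A$.

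\begin{lemma}\label{L:ulam}
Every $\cL$-stationary set is the union of two disjoint $\cL$-stationary sets.
\end{lemma}

\begin{proof}
Since $|\fX|=2^{\aleph_0}$, there is an injection $\pi:\fX\to 2^\omega$. Let $A$ be $\cL$-stationary, and suppose that the lemma fails for $A$. Then for every $n$ there is an $i_n\in\{0,1\}$ such that $\{X\in A\mid\pi(X)(n)=i_n\}$ is non-stationary. These countably many sets cover all but at most one element of $A$. So $A$ is non-stationary, a contradiction.
\end{proof}

For $A\subseteq\fX$ we define two $\rho$-sentences, which agree on countable structures:
\begin{align*}
C\models\psi_A&\iff C\text{ is a code and }S(C)\in A,\\
C\models\psi^+_A&\iff C\text{ is a code and }S(C)\in A\cup\{\Pw\}.
\end{align*}
Let $s$ be a pair of first-order formulas in two free variables over a countable signature $\tau$. For a $\rho$-sentence $\psi$, let $\psi[s]$ be the $\tau$-sentence saying that the $\rho$-structure defined by $s$ satisfies $\psi$. In particular, $\gamma[s]$ is first-order. Let $\cL_A$ (resp.\ $\cL^+_A$) be the positive logic generated by $\cL$ and all sentences $\psi_A[s]$ (resp.\ $\psi_A^+[s]$).

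\begin{proposition}\label{P:extend}
Let $A$ be $\cL$-stationary.
\begin{enumerate}
\item $\cL_A$ and $\cL_A^+$ are countably compact and have $\LSt$.
\item If $\cL$ is fully compact, then so is $\cL^+_A$.
\item If $\cL$ has SP, then so does $\cL_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be $\psi_A$ or $\psi^+_A$, and let $\Gamma'$ be a finitely satisfiable subset of the corresponding logic. Fix a construction of each member of $\Gamma'$, and replace every $\psi[s]$ in it by $\gamma[s]$. This yields a set $\Gamma\subseteq\cL$ in the same signature. Since $\psi$ implies $\gamma$, Lemma~\ref{L:mono} shows that $\Gamma$ is finitely satisfiable. By the same lemma, a model $M$ of $\Gamma$ satisfies $\Gamma'$ provided that
\begin{equation}\tag{$*$}
\text{every code definable in $M$ with parameters satisfies $\psi$.}
\end{equation}

(Part 1). Let $\Gamma'$ be countable. Then $\Gamma$ has a model. If it has a finite model, then $(*)$ holds in that model vacuously. Otherwise $\Gamma$ is admissible, and we can choose $X\in A\cap\Sp(\Gamma)$. A countable $X$-uniform model of $\Gamma$ satisfies $(*)$. In both cases $\Gamma'$ has a countable model.

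(Part 2). By Proposition~\ref{P:realize}, $\Gamma$ has a model realizing all patterns in $\tau_\Gamma$. By Lemma~\ref{L:uniform}.2 this model is $\Pw$-uniform, so it satisfies $(*)$ for $\psi=\psi_A^+$.

(Part 3). By Lemma~\ref{L:sp}, it suffices to treat $\psi_A[s]$. Suppose that $s$ defines in $M$ a code $C$ with $S(C)\in A$. Since $S(C)$ is countable, we can name one element of $F^C$ for each of its members. In an elementary substructure of $M$ containing these elements, $s$ defines a code with the same set of reals. Hence almost all countable substructures of $M$ satisfy $\psi_A[s]$.
\end{proof}

We can now prove Theorem~\ref{T:none}. By Lemma~\ref{L:ulam}, split $\fX$ into disjoint $\cL$-stationary sets $A$ and $B$. Take $\cL_A$ and $\cL_B$ for $\cL_1$ and $\cL_2$, or take $\cL^+_A$ and $\cL^+_B$ if full compactness is to be preserved. By Proposition~\ref{P:extend}, it remains to check (1) and (2).

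Suppose that $\cL'$ is a countably compact positive logic with $\LSt$, and that some $\varphi\in\cL'$ agrees with $\psi_A$ on countable structures. There is a countable code $C$ with $S(C)\in A$, so $\{\varphi,\gamma\}$ is admissible. If $M$ is a countable $X$-uniform model of this set, then $X=S(M\res\rho)\in A$. Therefore $A\in\fF_{\cL'}$. The same reasoning applies to $B$.

For $\cL'=\cL$, neither $A$ nor $B$ is in $\fF_{\cL'}$, because both are $\cL$-stationary. This proves (1). For a common extension $\cL'$ of $\cL_1$ and $\cL_2$, both would be in $\fF_{\cL'}$, contrary to Proposition~\ref{P:filter}. This proves (2). \qed

\subsection{Theorem \ref{T:exists} proven}

The obstacle to using Zorn's Lemma is that countable compactness need not survive the union of a chain of logics. We construct a logic above which countable compactness reduces to safety, a property of individual sentences. In this subsection, \emph{special} means $\beth_\omega$-special and \emph{safe} means $\beth_\omega$-safe.

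By Lemma~\ref{L:eso}, the previous subsection applies to $\ESO$. Repeated use of Lemma~\ref{L:ulam} gives pairwise disjoint $\ESO$-stationary sets $B_k$, for $k<\omega$. Put $A_n:=\bigcup_{k\ge n}B_k$. These sets are $\ESO$-stationary and decreasing, and their intersection is empty.

For every countable $\tau$ disjoint from $\rho$ and every $n<\omega$, let $\chi_{\tau,n}$ be the $(\tau\cup\rho)$-sentence that holds in $M$ iff at least one of the following is true:
\begin{itemize}
\item[(a)] $M\res\rho$ is not a code;
\item[(b)] $M$ is countable, $M\res\rho$ is a code, and $S(M\res\rho)\in A_n$;
\item[(c)] $M\res\tau$ is special.
\end{itemize}
Let $\cL_0$ be the positive logic generated by $\ESO$ and all $\chi_{\tau,n}$.

\begin{lemma}\label{L:base}
Every sentence of $\cL_0$ is safe, and $\cL_0$ has $\LSs$.
\end{lemma}

\begin{proof}
Each $\chi_{\tau,n}$ holds in all special structures, by (c) and (S3). So the first statement follows from Lemma~\ref{L:safe}.

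Let $\theta\in\cL_0$ be satisfiable. In a construction of $\theta$, replace every renaming of a sentence $\chi_{\tau,m}$ by the valid sentence of the same signature, and let $n$ bound the indices $m$ involved. The result $\theta'$ belongs to $\ESO$, and it is satisfiable by Lemma~\ref{L:mono}.

If $\theta'$ has a finite model $M$, then the replaced sentences hold in all variants of $M$ by (a). Otherwise, choose $X\in A_n\cap\Sp(\{\theta'\})$ and a countable $X$-uniform model $M$ of $\theta'$. Then the replaced sentences hold in all variants of $M$ by (a) or (b), because $A_n\subseteq A_m$ for $m\le n$. In both cases $M\models\theta$ by Lemma~\ref{L:mono}.
\end{proof}

\begin{proposition}\label{P:anchor}
Let $\cL'\supseteq\cL_0$ be a countably compact positive logic with $\LSs$. Then every sentence of $\cL'$ is safe.
\end{proposition}

\begin{proof}
Let $\varphi\in\cL'$ and $\tau:=\tau_\varphi$. By renaming, we may assume that $\tau$ is disjoint from $\rho$. Let $M$ be a special $\tau$-structure satisfying $\Cn(\varphi)$. By countable compactness, $\{\varphi\}\cup\Th(M)$ has a model $M'$. If $M$ is finite, then $M'\res\tau\cong M$ and we are done. So assume that $M$, and hence $M'$, is infinite. We claim that
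\[
\Gamma:=\{\varphi,\gamma\}\cup\Th(M)\cup\{\chi_{\tau,n}\mid n<\omega\}
\]
is finitely satisfiable.

Let $\alpha\in\Th(M)$ and $n<\omega$. Every infinite set carries a code, so $\varphi\wedge\alpha\wedge\gamma$ holds in an expansion of $M'\res\tau$. By $\LSs$ it has a countable model, which is infinite because it satisfies $\gamma$. Replace the $\rho$-part of this model by a copy of a countable code $C$ with $S(C)\in A_n$. The resulting structure satisfies $\varphi$, $\alpha$ and $\gamma$, and by (b) it satisfies $\chi_{\tau,m}$ for all $m\le n$. The claim follows.

Let $N\models\Gamma$. Clause (a) fails in $N$. Since $\bigcap_nA_n=\emptyset$, clause (b) fails for some $n$. Hence $N\res\tau$ is special, and $N\res\tau\cong M$ by (S2). Therefore $M\models\varphi$.
\end{proof}

We can now prove Theorem~\ref{T:exists}. Fix a countable signature $\tau_\infty$ with infinitely many symbols of each kind and arity. Let $\mathcal K$ consist of the safe sentences whose signature is included in $\tau_\infty$ and all of whose models have cardinality less than $\lambda$. Such a sentence is determined by its signature and a set of structures on cardinals below $\lambda$, so we may regard $\mathcal K$ as a set.

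Call $\cA\subseteq\mathcal K$ \emph{good} iff $\cL_0[\cA]$ has $\LSs$. The empty set is good by Lemma~\ref{L:base}. Goodness has finite character, because each sentence of $\cL_0[\cA]$ involves only finitely many members of $\cA$. By Zorn's Lemma there is a maximal good set $\cA$. Put $\cL:=\cL_0[\cA]$. By Lemmas~\ref{L:base} and~\ref{L:safe}, all sentences of $\cL$ are safe and $\cL$ is countably compact.

Let $\cL'\supseteq\cL$ be countably compact with $\LSs$, and let $\varphi\in\cL'$. We may assume that $\tau_\varphi\subseteq\tau_\infty$. Let $\varphi^-$ be the sentence whose models are the models of $\varphi$ of cardinality less than $\lambda$. It suffices to show that $\varphi^-\in\cA$.

By Proposition~\ref{P:anchor}, $\varphi$ is safe. A special model of $\Cn(\varphi^-)$ satisfies $\Cn(\varphi)$, hence $\varphi$, and it has size at most $\beth_\omega<\lambda$. So $\varphi^-$ is safe and belongs to $\mathcal K$.

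Let $\theta\in\cL_0[\cA\cup\{\varphi^-\}]$ be satisfiable. In its construction, replace the renamings of $\varphi^-$ by the corresponding renamings of $\varphi$, obtaining $\theta'\in\cL'$. By Lemma~\ref{L:mono}, $\theta'$ is satisfiable, so it has a countable model. Since $\varphi$ and $\varphi^-$ agree on countable structures, this model satisfies $\theta$, again by Lemma~\ref{L:mono}. Thus $\cA\cup\{\varphi^-\}$ is good, and $\varphi^-\in\cA$ by maximality. \qed

\begin{remark}
A common way to make sense of arbitrary collections of classes is to admit only the structures in $V_\lambda$, for an inaccessible $\lambda$, and to let classes be subsets of $V_\lambda$. Under this convention the proof applies with $\varphi^-=\varphi$. It then yields a logic with no proper countably compact extension satisfying $\LSs$ at all.
\end{remark}

\subsection{Theorem \ref{T:strongest} proven}

For a sentence $\varphi$, let $\varphi^*$ be the $\tau_\varphi$-sentence that holds in $M$ iff almost all countable substructures of $M$ satisfy $\varphi$. It agrees with $\varphi$ on countable structures, and therefore it has SP. It depends only on the countable models of $\varphi$, so each signature has only a set of sentences of this form.

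Let $\cL^*$ be generated by $\ESO$ together with those sentences $\varphi^*$ that hold in every $\omega$-saturated model of $\Cn(\varphi^*)$. By (S3), these sentences are $\kappa$-safe for every uncountable strong limit $\kappa$. Hence $\cL^*$ is fully compact by Lemma~\ref{L:safe}. It has SP by Lemmas~\ref{L:sp} and~\ref{L:eso}.

Now let $\cL$ be a $2^{\aleph_0}$-compact positive logic with SP, and let $\varphi\in\cL$. It suffices to show that $\varphi^*\in\cL^*$. By SP, $\varphi$ implies $\varphi^*$. Conversely, every model of $\varphi^*$ has an elementary substructure satisfying $\varphi$. Thus $\Cn(\varphi^*)=\Cn(\varphi)$.

Let $M$ be an $\omega$-saturated $\tau_\varphi$-structure satisfying this theory. Then $\{\varphi\}\cup\Th(M)$ is finitely satisfiable. Apply Proposition~\ref{P:realize} to this set and to all patterns in $\tau_\varphi$. We obtain an $\omega$-saturated $\tau_\varphi$-structure $N\equiv M$ with $N\models\varphi$. Then $N\models\varphi^*$, and so $M\models\varphi^*$ by Lemma~\ref{L:kueker}. Hence $\varphi^*$ is one of the generators of $\cL^*$. \qed

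\begin{remark}
By Theorem~\ref{T:none}, countable compactness would not suffice in Theorem~\ref{T:strongest}. Nor can the restriction to countable structures be removed. Let $\nu_0$ (resp.\ $\nu_1$) say that the universe is countable or its cardinality has countable (resp.\ uncountable) cofinality. Each $\nu_i$ has SP and is $\kappa$-safe for arbitrarily large $\kappa$. So both logics $\ESO[\{\nu_i\}]$ are fully compact and have SP. But $\nu_0\wedge\nu_1$ says that the universe is countable, which no fully compact positive logic can express.
\end{remark}

\subsection{Theorem \ref{T:eso} proven}

PSP gives each model of a sentence its own operations, with no uniformity between models. The task is to obtain a single first-order theory that serves for all of them.

Let $\cL$ admit families and have PSP, let $\varphi\in\cL$, and put $\tau:=\tau_\varphi$. Extend $\tau$ to a countable signature $\tau_1$ by adding infinitely many relation symbols of each positive arity. Call a first-order $\tau_1$-theory \emph{sound} iff all its models satisfy $\varphi$. The sound theories form a set, which is non-empty since an inconsistent theory is sound.

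Suppose that $\varphi\notin\ESO$. Then for each sound $T$ we can choose a $\tau$-structure $M_T\models\varphi$ that has no expansion to a model of $T$. Let $B$ be a $\tau^f$-structure whose fibres are copies of the structures $M_T$, one for each sound $T$. Then $B\models\varphi^f$, and $\varphi^f\in\cL$. Let $B^*$ be the expansion of $B$ given by PSP for $\varphi^f$.

To each first-order formula $\alpha(x,\bar y)$ in the signature of $B^*$, with $\bar y$ non-empty, assign its own symbol $R_\alpha\in\tau_1\setminus\tau$ of arity $|\bar y|$. For $b\in P^B$, expand the fibre $B_b$ to a $\tau_1$-structure $B'_b$ by letting $R_\alpha(\bar a)$ hold iff $B^*\models\alpha(b,\bar a)$. The remaining new symbols are interpreted as empty. Let $T_0$ be the set of first-order $\tau_1$-sentences true in all $B'_b$.

\medskip
\emph{Claim.} $T_0$ is sound.
\medskip

Let $N\models T_0$. Every finite part of the elementary diagram of $N$ is satisfiable in some $B'_b$, since otherwise the negation of its existential closure would be in $T_0$. So we may assume that $N$ is an elementary substructure of an ultraproduct $N':=\prod_{i\in I}B'_{b_i}/U$.

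Let $\tilde B$ be the ultrapower of $B^*$ by $U$, and let $\tilde b$ be the class of $(b_i)_{i\in I}$. By {\L}o\'s's theorem, we may identify $N'\res\tau$ with the fibre of $\tilde B$ over $\tilde b$. Under this identification, $R_\alpha(\bar a)$ holds in $N'$ iff $\tilde B\models\alpha(\tilde b,\bar a)$.

Let $H$ be the substructure of $\tilde B$ generated by $N\cup\{\tilde b\}$. By the choice of $B^*$ we have $H\models\varphi^f$, so the fibre $H_{\tilde b}$ satisfies $\varphi$. This fibre includes $N$. Conversely, each of its elements lies in $N'$ and has the form $t(\tilde b,\bar a)$, for a term $t$ and a tuple $\bar a$ from $N$. Let $\alpha(x,\bar y,y')$ be the formula $t(x,\bar y)=y'$. Then $t(\tilde b,\bar a)$ is the unique solution of $R_\alpha(\bar a,y')$ in $N'$, so it lies in the elementary substructure $N$. Thus $H_{\tilde b}=N\res\tau$, and $N\models\varphi$. The Claim is proven.

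By the Claim, $M_{T_0}$ was chosen, and it is isomorphic to some fibre $B_b$. But $B'_b$ expands $B_b$ to a model of $T_0$, contrary to the choice of $M_{T_0}$. Hence $\varphi\in\ESO$. The second statement of the theorem follows by Lemma~\ref{L:eso}. \qed

\section{Conclusion}\label{S:conclusion}

For logics closed under negation, the usual forms of the L\"owenheim--Skolem property all lead to first-order logic. For positive logics they come apart. Together with countable compactness, the form for sentences admits maximal logics (Theorem~\ref{T:exists}), while the form for countable theories admits none (Theorem~\ref{T:none}). Skolem's form, together with full compactness, determines a unique strongest expressive power on countable structures (Theorem~\ref{T:strongest}).

Two problems seem worth pursuing. First, Theorem~\ref{T:eso} characterizes $\ESO$ and not $\Sigma^1_1$, and PSP is a strong condition, close in spirit to Skolem normal form. We do not know whether a weaker condition suffices, or which further condition would isolate $\Sigma^1_1$ itself. Second, Lemma~\ref{L:ulam} depends on the Axiom of Choice, and under determinacy there are countably complete non-principal ultrafilters on $\fX$. It would be interesting to know whether, in that setting, some countably compact positive logic with $\LSt$ is maximal on countable structures.

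\end{document}
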